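\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\def\card{\#\,}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calG{\mathcal{G}}
\def\AG{\mathcal{AG}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A short proof of the theorem on affine preservers of non-singular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Seguins Pazzis determined, over every field $\K$, the affine bijections of $\Mat_n(\K)$ that map $\GL_n(\K)$ into itself.
We give a short self-contained proof of his theorem. A computation with $2\times 2$ minors replaces the
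Dieudonn\'e--Flanders classification of large singular subspaces, and the description of the linear preservers is not assumed.
For $\Mat_2(\F_2)$, the isomorphisms with $\mathfrak{S}_6$ and $\Sp_4(\F_2)$ are checked directly, without the Arf invariant
or the order of the symplectic group.
\end{abstract}

\section{Introduction}

Fix a field $\K$ and an integer $n\geq 1$. We write $\Mat_n(\K)$ for the space of $n\times n$ matrices over $\K$ and $\GL_n(\K)$
for the set of non-singular ones. The standard bases of $\K^n$ and $\Mat_n(\K)$ are $(e_j)$ and $(E_{i,j})$,
the entries of a matrix $X$ are $X_{i,j}$, and $J_r:=E_{1,1}+\dots+E_{r,r}$.
Non-zero column vectors $x,y\in\K^n$ define the $n$-dimensional spaces
$$C_y:=\{z\,y^t \mid z\in\K^n\} \quad\text{and}\quad R_x:=\{x\,z^t \mid z\in\K^n\}.$$
The \emph{Frobenius group} $\calG_n(\K)$ is formed by the maps
$$X\mapsto PXQ \quad\text{and}\quad X\mapsto PX^tQ, \qquad \text{with } P,Q\in\GL_n(\K).$$
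It is contained in the set $\AG_n(\K)$ of affine bijections $u$ of $\Mat_n(\K)$ that satisfy $u(\GL_n(\K))\subset\GL_n(\K)$.

\vskip 2mm
\noindent Extending work of Frobenius \cite{Frobenius}, Dieudonn\'e \cite{Dieudonne} showed that every linear element of
$\AG_n(\K)$ lies in $\calG_n(\K)$. De Seguins Pazzis \cite{dSPaff} then found that non-linear elements occur only for $\Mat_2(\F_2)$.
Outside that case, he deduces linearity from the classification of the affine spaces of singular matrices of dimension $n^2-n$,
and concludes by quoting Dieudonn\'e's theorem. Most of the work lies in the classification, which is proved in \cite{dSPaff}
as a case of an affine version of Flanders' theorem, and again in \cite{dSPdiv} by induction on the size and the rank.
(Wigderson's recent argument \cite{Wigderson} gives the dimension bound for linear subspaces, whereas the case of equality is needed here.)

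\vskip 2mm
\noindent We use neither the classification nor Dieudonn\'e's theorem. We follow instead the classical scheme for linear maps over
large fields (see \cite{Botta,MM,Minc}): a preserver of singularity multiplies the determinant by a constant, so it preserves rank $1$,
so it lies in $\calG_n(\K)$. The last implication is standard over every field. The first one holds over every field by a
recent lemma of Huang \cite[Lemma 2.1]{Huang}, who applies it to linear maps and then quotes the linear preserver theorem.
Both are short, and we prove them in full.

The obstacle is the middle implication. It is usually obtained by recognizing a rank $1$ matrix $A$ from the fact that all the
functions $t\mapsto\det(X+tA)$ are affine. This test says nothing over $\F_2$, where every function of one variable is affine.
Our main observation is that it works again if lines are replaced with $n$-dimensional subspaces.

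\begin{Def}
Let $V$ be a linear subspace of $\Mat_n(\K)$. A function $p:\Mat_n(\K)\to\K$ is \textbf{affine along} $V$ if
$M\mapsto p(X+M)$ is an affine function on $V$ for every $X\in\Mat_n(\K)$. We call $V$ \textbf{flat} if $\det$ is affine along $V$.
\end{Def}

\begin{prop}\label{flat}
Assume that $n>2$ or $\card\K>2$. In an $n$-dimensional flat subspace of $\Mat_n(\K)$, every matrix has rank at most $1$.
\end{prop}

\noindent Section \ref{generic} settles the general case by means of this proposition, which is proved in Section \ref{flatsection}.
Section \ref{exceptional} deals with $\Mat_2(\F_2)$ and can be read independently. References are given for attribution only.
The result to be proved is the following.

\begin{theo}[de Seguins Pazzis \cite{dSPaff}]\label{main} ${}$
\begin{enumerate}[(a)]
\item When $n>2$ or $\card\K>2$, one has $\AG_n(\K)=\calG_n(\K)$; in particular, every element of $\AG_n(\K)$ is linear.
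\item The group $\AG_2(\F_2)$ contains a non-linear map.
\item Restriction to $\GL_2(\F_2)$ is an isomorphism from $\AG_2(\F_2)$ onto the symmetric group $\mathfrak{S}(\GL_2(\F_2))$.
Passage to the linear part is an isomorphism from $\AG_2(\F_2)$ onto the symplectic group $\Sp(B)$, where
$B(X,Y):=\det(X+Y)-\det X-\det Y$.
\end{enumerate}
\end{theo}

\section{The general case: $n>2$ or $\card\K>2$}\label{generic}

\begin{Rem}\label{transport}
Let $g$ be an affine bijection of $\Mat_n(\K)$ with $\det\circ\, g=c\det$ for some $c\in\K$. Its linear part $\vec g$ satisfies
$$\det\bigl(g(X)+\vec g(M)\bigr)=c\det(X+M),$$
so $\vec g$ maps flat subspaces to flat subspaces. This applies to every $g\in\calG_n(\K)$.
Now $C_{e_1}$ is flat because $\det$ is linear in the first column, and $C_y=C_{e_1}Q$ for any $Q\in\GL_n(\K)$ with first row $y^t$.
Hence every $C_y$ is flat.
\end{Rem}

\noindent To prove (a), assume that $n>2$ or $\card\K>2$, and let $u\in\AG_n(\K)$. Then $f:=u^{-1}$ maps singular matrices to
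singular matrices. Let $L$ be the linear part of $f$.

\vskip 2mm
\noindent\textbf{Step 1: $\det\circ f=c\det$ for some $c\in\K$} (cf.\ \cite[Lemma 2.1]{Huang}). \\
The function $p:=\det\circ f$ vanishes at singular matrices, and is represented by a polynomial of degree at most $n$ in the entries of $X$.
The monomials that contain no variable from column $j$ add up to the zero function, since their sum at $X$ is the value of $p$
at $X$ with column $j$ set to zero. Delete them, for $j=1,\dots,n$ in turn. The resulting polynomial still represents $p$.
Each of its monomials has a factor from every column, hence exactly one, by the degree bound. So $p$ is linear in each column.
It also vanishes when two columns are equal, so it is a scalar multiple of $\det$.

\vskip 2mm
\noindent\textbf{Step 2: $L$ maps rank $1$ matrices to rank $1$ matrices.} \\
Every rank $1$ matrix lies in some $C_y$. By Step 1 and Remark \ref{transport}, the $n$-dimensional space $L(C_y)$ is flat.
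The claim follows from Proposition \ref{flat} and the injectivity of $L$.

\vskip 2mm
\noindent\textbf{Step 3: $L\in\calG_n(\K)$} (cf.\ \cite{MM,Minc}). \\
Let $V$ be an $n$-dimensional linear space of matrices of rank at most $1$. If $xy^t$ and $x'y'^{\,t}$ are non-zero elements of $V$ with
different images, then $y$ and $y'$ are collinear, since the sum would otherwise have rank $2$. The image of any non-zero element of $V$
differs from one of these two images, so the same argument gives $V\subset C_y$. If there is no such pair, then $V$ lies in some $R_x$.
By dimension, $V$ is of the form $C_y$ or $R_x$.

This applies to the summands of $\Mat_n(\K)=\bigoplus_j L(C_{e_j})$. They all have the same form, because $C_y\cap R_x$ contains $xy^t\neq 0$.
Within this step we are free to compose $L$ on the left with elements of $\calG_n(\K)$.
After transposing if necessary, $L(C_{e_j})=C_{y_j}$ for all $j$. These spaces span $\Mat_n(\K)$, so $(y_j)$ is a basis of $\K^n$, and a
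right multiplication reduces us to $y_j=e_j$. In terms of columns, we then have
$$L\begin{bmatrix} x_1 & \cdots & x_n\end{bmatrix}=\begin{bmatrix} P_1x_1 & \cdots & P_nx_n\end{bmatrix}
\quad\text{with } P_j\in\GL_n(\K),$$
and a left multiplication reduces us to $P_1=I_n$. For $x\neq 0$, the matrix $L\begin{bmatrix} x & \cdots & x\end{bmatrix}$ has rank $1$.
Thus every non-zero vector is an eigenvector of $P_j$, so $P_j=\lambda_jI_n$ with $\lambda_j\neq0$, and
$L(X)=X\diag(\lambda_1,\dots,\lambda_n)$.

\vskip 2mm
\noindent\textbf{Step 4: $f=L$} (cf.\ \cite[Lemma 2.2]{Huang}). \\
The map $L^{-1}\circ f$ is a translation $X\mapsto X+A$, and by Step 3 it maps singular matrices to singular matrices.
Write $A=PJ_rQ$ with $P,Q\in\GL_n(\K)$. The translation sends $P(I_n-J_r)Q$ to the non-singular matrix $PQ$, which forces $r=0$.

\vskip 2mm
\noindent Therefore $u=L^{-1}\in\calG_n(\K)$, and (a) is proved.

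\section{A rank bound for flat subspaces}\label{flatsection}

\begin{proof}[Proof of Proposition \ref{flat}]
Suppose that an $n$-dimensional flat subspace $V$ contains a matrix of rank $r\geq 2$.
By Remark \ref{transport}, we may assume that this matrix is $J:=J_r$.

If a function $p$ is affine along $V$, then so is $X\mapsto p(X+E_{i,j})-p(X)$. When $p$ is a minor that involves row $i$ and column $j$,
this difference is, up to sign, the minor obtained by removing that row and that column. Descending from $\det$, we find that
all $2\times 2$ minors are affine along $V$. They vanish at $0$, so \emph{all $2\times 2$ minors are linear on $V$}.
Let $\mu$ be the upper left one.

\vskip 2mm
\noindent If $\card\K>2$, then $\mu(\lambda J)=\lambda^2\neq\lambda=\lambda\,\mu(J)$ for $\lambda\notin\{0,1\}$, a contradiction.

\vskip 2mm
\noindent Assume now that $n>2$, so that $W:=\{M\in V\mid M_{1,1}=0\}$ has dimension at least $2$. Let $M\in W$ and $i\in\{1,2\}$.
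For $k,l\neq i$, the function $\nu(X):=X_{i,i}X_{k,l}-X_{i,l}X_{k,i}$ is a $2\times2$ minor up to sign, whence
$$0=\nu(J+M)-\nu(J)-\nu(M)=M_{k,l}+J_{k,l}\,M_{i,i}.$$
With $i=1$, this shows that $M$ vanishes outside the union of its first row and first column. In particular $M_{2,2}=0$, and
$i=2$ then shows that $M$ vanishes outside the union of its second row and second column.
Hence $W\subset\Vect(E_{1,2},E_{2,1})$, with equality by dimension.
But $\mu(E_{1,2})=\mu(E_{2,1})=0$ and $\mu(E_{1,2}+E_{2,1})=-1$, so $\mu$ is not linear on $V$, a contradiction.
\end{proof}

\begin{Rem}
This is the only place where the assumption on $n$ and $\K$ is used. In $\Mat_2(\F_2)$, the plane $\Vect(I_2,E_{1,2})$ is flat,
because $\det(aI_2+bE_{1,2})=a^2=a$ and $B$ is bilinear.
\end{Rem}

\section{The exceptional case: $\Mat_2(\F_2)$}\label{exceptional}

A bijection of the finite set $\Mat_2(\F_2)$ that maps $\GL_2(\F_2)$ into itself permutes both this subset and its complement.
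So $\AG_2(\F_2)$ is the group of affine bijections that preserve $\det$. Since $(d+1)d=0$ in $\F_2$, it contains the involution
$$\begin{bmatrix} a & b\\ c & d\end{bmatrix}\longmapsto\begin{bmatrix} a+d+1 & b\\ c & d\end{bmatrix},$$
which moves $0$. This proves (b). The two maps in (c) respect composition, so it remains to see that they are bijections onto the stated groups.

\subsection{From affine preservers to $\mathfrak{S}_6$ \ldots}

The argument is an affine form of the classical model in which $\mathfrak{S}_6$ permutes six vectors with sum zero.
With $S:=E_{1,2}+E_{2,1}$, the non-singular matrices are
$$I_2,\quad I_2+E_{1,2},\quad I_2+E_{2,1},\quad S,\quad S+E_{1,1},\quad S+E_{2,2}.$$
Their differences include every $E_{i,j}$, so they span $\Mat_2(\F_2)$ affinely. Their sum is $4(I_2+S)=0$, so each one is the sum of the
other five, and this sum is an affine combination because $5=1$ in $\F_2$.
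Any five of them therefore form an affine frame of the $4$-dimensional space $\Mat_2(\F_2)$.

Let $\sigma$ be a permutation of the six matrices. Exactly one affine map $u$ agrees with $\sigma$ on the first five, and it is bijective
because it takes a frame to a frame. It sends the sixth matrix, which is the sum of the first five, to the sum of their images, which is
the one non-singular matrix not among those images. So $u$ agrees with $\sigma$ on all six.
Thus $\sigma$ has exactly one extension in $\AG_2(\F_2)$, which gives the first isomorphism.

\subsection{\ldots and to $\Sp_4(\F_2)$}

As in \cite{dSPaff}, we polarize the determinant. The form
$$B(X,Y)=X_{1,1}Y_{2,2}+X_{2,2}Y_{1,1}+X_{1,2}Y_{2,1}+X_{2,1}Y_{1,2}$$
is bilinear, alternating and non-degenerate. Fix a linear bijection $L$ of $\Mat_2(\F_2)$. We look for the matrices $A$ such that
$u:X\mapsto L(X)+A$ preserves $\det$. This happens if and only if $\det\circ\, u-\det$ is constant: the constant cannot be $1$, or $u$ would
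inject the ten singular matrices into the six non-singular ones. Since $\det u(X)=\det L(X)+B(A,L(X))+\det A$, the condition reads
\begin{equation}\label{lift}
\forall X\in\Mat_2(\F_2),\quad B(A,L(X))=\det X-\det L(X).
\end{equation}
As $A$ varies, the left-hand side runs exactly once through the linear forms in $X$. The right-hand side $\delta(X)$ satisfies
$$\delta(X+Y)-\delta(X)-\delta(Y)=B(X,Y)-B(L(X),L(Y)),$$
so it is additive, that is $\F_2$-linear, if and only if $L\in\Sp(B)$.
Hence \eqref{lift} has exactly one solution $A$ when $L\in\Sp(B)$, and none otherwise.
This gives the second isomorphism and completes the proof of Theorem \ref{main}.

\end{document}
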